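\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Monodromy and rigidity]{Monodromy and rigidity of aspherical projective manifolds}
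\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an aspherical projective manifold with $\chi(\Oo_X)\neq 0$, whose fundamental group is, for example, ${\rm CAT}(0)$ or automatic. By solving Monge-Amp\`ere equations on infinite coverings, we show that a surjection onto $X$ extends over a family of varieties on a quasiprojective curve as soon as it extends on fundamental groups. Hence families of such manifolds with finite outer monodromy are isotrivial, and $X$ is rigid if $\Out(\pi_1(X))$ is finite.
\end{abstract}

\maketitle

\section{Introduction}

The starting point for this paper is Simpson's study \cite{Simpson} of local systems on Deligne-Mumford stacks. The examples behind that subject are Shimura varieties and the moduli stacks $\Mm_g$, where the fundamental group governs the algebraic geometry. A compact ball quotient of dimension at least two has no deformations. A curve of genus $g\geq 2$ does have deformations, but an algebraic family of such curves can move in $\Mm_g$ only if its monodromy in the mapping class group is infinite. One would like to know whether these facts are consequences of asphericity.

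The classical arguments need much more than that. The rigidity theorems of Calabi-Vesentini \cite{CV} and Siu \cite{Siu} use a K\"ahler metric with a strong negativity property of the curvature. Jost and Yau \cite{JY} treat Kodaira fibrations by using their special structure. Nonabelian Hodge theory, as in \cite{Simpson}, needs linear representations of the fundamental group. Here we work instead with the local system $\ell^2\Gamma$ given by the regular representation of $\Gamma=\pi_1(X)$, which is always available.

Suppose $X$ is an aspherical projective manifold of dimension $n$ with $\chi(\Oo_X)\neq 0$. Suppose also that some nef and big class has a primitive of at most linear growth on the universal covering. This is automatic when $\Gamma$ is ${\rm CAT}(0)$ or automatic, so for instance when $X$ has the homotopy type of a closed Riemannian manifold of nonpositive curvature. The main result, Theorem \ref{main}, concerns a smooth projective family $\Yy\to T$ over any smooth quasiprojective curve, and a surjective morphism $g:Y_0\to X$ from one of its fibers. It says that {\em if $g_{\ast}$ extends to a homomorphism $\pi_1(\Yy)\to\Gamma$, then $g$ extends to a morphism $\Yy\to X$}.

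It follows that a family containing $X$, over a quasiprojective base, is isotrivial if its monodromy in $\Out(\Gamma)$ is finite (Theorem \ref{isotrivial}). For ${\rm CAT}(0)$ or automatic $\Gamma$ the moduli stack of $X$ therefore has large fundamental group, like $\Mm_g$ (Corollary \ref{large}). If $\Out(\Gamma)$ is finite then $X$ is rigid and defined over a number field (Corollary \ref{rigid}). We also get a Lefschetz theorem, Corollary \ref{lefschetz}: surjections from a hyperplane section $Y$ onto $X$ extend to the ambient variety. Sommese \cite{Sommese} proved this for any target when $\dim Y\geq\dim X+2$, and Litt \cite{Litt} for targets with nef cotangent bundle when $\dim Y>\dim X$. Our statement includes the case $\dim Y=\dim X$.

The model for the proof is Gromov's theorem \cite{Gromov89}, see also \cite{ABR}, which is among the restrictions on K\"ahler groups recalled in \cite[\S 8]{Simpson}. Two $L^2$ holomorphic $1$-forms on the universal covering of a compact K\"ahler manifold are proportional, and their ratios define a map to a curve. We need the same thing for $n$-forms on a variety of dimension $n+1$. Gromov's argument considers the wedge product of the two forms, and for $n\geq 2$ this vanishes for reasons of degree and gives no information.

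The replacement is Theorem \ref{rankone}. Our forms give a finite measure on the covering of each fiber. We solve a Monge-Amp\`ere equation which adds a large multiple of this measure to the volume form. The energy of the solution is a nonnegative function on the base curve, and a computation of its Laplacian shows that the solution metrics stay bounded in any direction in which the two forms disagree. Since their volume forms are unbounded, they then converge after normalization to a closed positive current of finite mass, which the growth condition forbids.

Two difficulties come from allowing $\Gamma$ to contain abelian subgroups of higher rank. The Laplacian on forms need not have a spectral gap, and the $\Gamma$-covering of $\Yy$ may be infinitely ramified along the singular fibers. We deal with both in Proposition \ref{forms}, by constructing the forms directly on a partial compactification of $\Yy$. The energy estimate needs no information about the singular fibers.

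Several ingredients are borrowed. The growth condition goes back to Gromov \cite{Gromov91} in the bounded case, and to Cao-Xavier \cite{CX} and Jost-Zuo \cite{JZ}; degenerate versions are used by Deng and Wang \cite{DW}. Lemma \ref{nocurrents} is their cutoff argument, written for currents. Maps defined by $L^2$ canonical forms are studied in \cite{Gromov91} and \cite{Kollar}. Concentrating volume by Yau's theorem is an idea of Demailly \cite{Demailly}, and our energy is a noncompact version of the energy of a measure in \cite{BBGZ}.

We do not reach all aspherical manifolds, nor do we prove that homotopy equivalent ones are isomorphic up to conjugation. These questions are stated at the end.

{\em Conventions:} Varieties are defined over $\cc$. A family is a smooth projective morphism with connected fibers. A $\Gamma$-covering is a principal $\Gamma$-bundle, possibly disconnected. It is denoted by a tilde, and metrics on it are pulled back from below. We normalize $d^c$ by $dd^c=i\partial\overline{\partial}$.

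\section{The linear growth condition}

Suppose $\wt{W}$ is a covering of a compact manifold $W$. Say that a class in $H^2(W,{\mathbb R})$ has {\em linear growth} on $\wt{W}$ if a representative form pulls back to $d\beta$, where $|\beta(x)|\leq C(1+d(x,x_0))$ on each component. This is independent of the representative and of the metric. It is preserved by pullback along smooth maps of compact manifolds, because the lifted maps are Lipschitz.

\begin{condition}
\label{cond}
$X$ is a connected smooth projective variety of dimension $n\geq 1$, with fundamental group $\Gamma$, such that:
\newline
(1)\, the universal covering $\wt{X}$ is contractible;
\newline
(2)\, $\chi(X,\Oo_X)\neq 0$; and
\newline
(3)\, the class of some nef and big divisor $A$ has linear growth on $\wt{X}$.
\end{condition}

By (1) the group $\Gamma$ is infinite and torsion-free. The K\"ahler form becomes exact on $\wt{X}$, so $\wt{X}$ has no compact subvarieties of positive dimension, and $X$ has no rational curves. Hence any meromorphic map from a complex manifold to $X$ is holomorphic.

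Say that $\Gamma$ is {\em linearly combable} if one can choose in its Cayley graph a path from $1$ to each $\gamma$, of length $O(1+|\gamma|)$, so that the paths to adjacent vertices stay at uniformly bounded distance from each other at equal times. Automatic groups have this property \cite{Epstein}. So do groups acting properly and cocompactly by isometries on ${\rm CAT}(0)$ spaces, by convexity of the distance between geodesics.

\begin{lemma}
\label{combable}
If $X$ satisfies (1) and $\Gamma$ is linearly combable, then every class in $H^2(X,{\mathbb R})$ has linear growth. In particular (3) holds.
\end{lemma}
\begin{proof}
Triangulate $X$ and pull back a simplicial $2$-cocycle to a bounded cocycle $u$ on $\wt{X}$. An edge $e$ at distance $r$ from the basepoint, together with the chosen paths to its endpoints, forms a loop. This loop is a sum of $O(1+r)$ loops of bounded length, so it bounds a chain $z_e$ with $O(1+r)$ triangles. Put $b(e):=u(z_e)$. Since $H_2(\wt{X})=0$ we have $\delta b=u$. The usual map from cochains to forms, constructed from an invariant partition of unity, sends $b$ to the required primitive.
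\end{proof}

Condition (3) is also inherited under generically finite morphisms to any projective manifold satisfying it. Thus it holds for aspherical $X$ of maximal Albanese dimension, whatever the group.

\begin{lemma}
\label{nocurrents}
Suppose $W$ is a smooth projective variety, and a big rational class $\kappa$ has linear growth on a covering $\wt{W}$. Then there is a divisor $E\subset W$ such that every closed positive current of bidimension $(1,1)$ and finite total mass on $\wt{W}$ is supported over $E$.
\end{lemma}
\begin{proof}
By Kodaira's lemma $\kappa$ is the sum of an ample class and an effective $\qq$-divisor, with support $E$. So if $\kappa_0$ is a smooth representative, there are a K\"ahler form $\omega$ and a smooth function $\varphi$ on $W-E$, tending to $-\infty$ along $E$, with $\kappa_0+dd^c\varphi=\omega$ on $W-E$. Choose a smooth convex function $\xi$ with $\xi'=0$ on $(-\infty,-1]$ and $\xi'=1$ on $[1,\infty)$. Then
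$$
\kappa_j:=\kappa_0+dd^c\xi(\varphi+j)\;\geq\;\xi'(\varphi+j)\,\omega+(1-\xi'(\varphi+j))\,\kappa_0
$$
is another smooth representative. It pulls back to $d\beta_j$ with $\beta_j$ of linear growth.

Given a current as in the statement, let $R$ be its restriction to the complement of $\wt{E}$, extended by zero. It is closed by the Skoda-El Mir theorem \cite[III.2]{DemaillyBook}. Work on one component of $\wt{W}$. Take cutoffs $\zeta_r$, equal to $1$ on the ball of radius $r$, supported in the ball of radius $2r$, with $|d\zeta_r|\leq C/r$. Then
$$
\Big|\int\zeta_rR\wedge\kappa_j\Big|=\Big|\int R\wedge d\zeta_r\wedge\beta_j\Big|
$$
is at most a constant times the mass of $R$ outside the ball of radius $r$. Hence $\int R\wedge\kappa_j=0$. Letting $j\to\infty$, dominated convergence gives $\int R\wedge\omega\leq 0$, so $R=0$.
\end{proof}

Let $\Hh$ be the space of $L^2$ holomorphic $n$-forms on $\wt{X}$.

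\begin{corollary}
\label{l2forms}
Under Condition \ref{cond}, $\Hh$ has positive von Neumann dimension. The group $\Gamma$ is nonamenable and has trivial center.
\end{corollary}
\begin{proof}
An $L^2$ holomorphic $p$-form $u$ on a complete K\"ahler manifold is closed. If $p<n$, Lemma \ref{nocurrents} applies to $i^{p^2}u\wedge\overline{u}\wedge\omega^{n-p-1}$, so $u=0$. Atiyah's index theorem \cite{Atiyah} now gives $\chi(\Oo_X)=(-1)^n\dim_{\Gamma}\Hh$. In particular the $n$-th $L^2$ Betti number of $\Gamma$ is positive. By the theorem of Cheeger and Gromov \cite{CG}, $\Gamma$ has no infinite amenable normal subgroup. The last two statements follow since $\Gamma$ is infinite and torsion-free.
\end{proof}

\section{The canonical map of a covering}
\label{sec-canonical}

Assume Condition \ref{cond}. The group $\Gamma$ acts by isometries on the projective space $\pp(\ell^2\Gamma)$. Matrix coefficients of the regular representation tend to zero at infinity, so the orbits are closed and discrete and the stabilizers are finite, hence trivial. Therefore
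$$
P:=\pp(\ell^2\Gamma)/\Gamma
$$
is a Hausdorff complex Hilbert manifold with a $\Gamma$-covering. The locus where two holomorphic maps from a finite-dimensional manifold to $P$ agree is an analytic subset, since locally it is the zero set of a family of holomorphic functions.

Suppose $Y$ is a connected complex manifold with a $\Gamma$-covering $\wt{Y}$, and $S\neq 0$ is a holomorphic $n$-form on $\wt{Y}$ which is square integrable over compact subsets of $Y$. Its translates $(\gamma^{\ast}S)_{\gamma\in\Gamma}$ constitute a holomorphic form with values in $\ell^2\Gamma$. Say that $S$ has {\em rank one} if at each point the covectors $\gamma^{\ast}S$ span a space of dimension at most one. In that case their ratios define a map to $P$, away from the common zeros. The coefficients of the $\gamma^{\ast}S$ generate a coherent ideal on $Y$. On a smooth modification $\wh{Y}$ which makes this ideal principal and changes nothing elsewhere, we may divide by a local generator, and obtain a holomorphic map
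$$
\Phi_S:\wh{Y}\to P.
$$
The $\Gamma$-covering of $\wh{Y}$ is the pullback of that of $P$. All of this applies to $Y=X$ and any nonzero $s\in\Hh$.

\begin{proposition}
\label{injective}
For nonzero $s\in\Hh$ there is a dense Zariski open set $X^{\circ}$ of $\wh{X}$ on which $\Phi_s$ is an immersion, such that $\Phi_s^{-1}(\Phi_s(x))=\{x\}$ for all $x\in X^{\circ}$.
\end{proposition}
\begin{proof}
A fiber of $\Phi_s$ is a compact analytic set over which the covering is trivial. Its components of positive dimension must therefore be contracted in $X$. So the fibers are finite outside the exceptional locus, and $\Phi_s$ is generically an immersion.

The equivalence relation $\Phi_s(x)=\Phi_s(x')$ is analytic in $\wh{X}\times\wh{X}$, hence algebraic. By the finiteness just noted, a general point is not equivalent to any point of a given proper subvariety. Thus on a saturated dense open set $X^{\circ}$ the relation is finite and etale, with a quotient $X^{\circ}\to Q^{\circ}$ of some degree $d$. We have to show that $d=1$.

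The $\Gamma$-covering descends to $Q^{\circ}$, because it comes from $P$. Choose a smooth projective compactification $Q$, and a smooth modification $X'\to X$ with a morphism $X'\to Q$. Each divisor of $Q-Q^{\circ}$ is dominated by a divisor of $X'$, along which the covering is unramified. Hence the monodromy around it has finite order in $\Gamma$, so it is trivial. The covering therefore extends over $Q$, and is classified by a continuous map $Q\to B\Gamma=X$. The composition $X'\to Q\to X$ is homotopic to the modification $X'\to X$, since they classify the same covering. It has degree one, and so $d=1$.
\end{proof}

\begin{corollary}
\label{ample}
The canonical bundle $K_X$ is ample.
\end{corollary}
\begin{proof}
The pullback of $K_X$ to $\wh{X}$ is the sum of an effective divisor and $\Phi_s^{\ast}\Oo(1)$. The Fubini-Study curvature of the latter is semipositive and generically positive. So $K_X$ is big. A smooth projective variety of general type without rational curves has ample canonical bundle, by the cone and basepoint-free theorems \cite{KM}.
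\end{proof}

\section{Holomorphic forms on the total space}
\label{sec-forms}

Continue to assume Condition \ref{cond}. Let $f:\Yy\to T$ be a family of relative dimension $m$ over a connected smooth quasiprojective curve, with fibers $Y_t$. Suppose given a surjective morphism $g:Y_0\to X$ and a homomorphism $\rho:\pi_1(\Yy)\to\Gamma$ extending $g_{\ast}$. Then $\rho$ defines a $\Gamma$-covering $\wt{\Yy}$, and $g$ lifts to a map $\wt{Y}_0\to\wt{X}$ also denoted by $g$. Choose a smooth projective compactification $\overline{\Yy}$ with simple normal crossings boundary, and let $\omega$ be the Fubini-Study form of a projective embedding.

\begin{proposition}
\label{forms}
There are a nonzero $s\in\Hh$ and a closed holomorphic $n$-form $S$ on $\wt{\Yy}$, square integrable with respect to $\omega$, such that $S|_{\wt{Y}_0}=g^{\ast}s$.
\end{proposition}
\begin{proof}
Let $Z$ be the union of the boundary components around which $\rho$ has nontrivial monodromy, and put $U:=\overline{\Yy}-Z$. Then $\rho$ factors through $\pi_1(U)$, so it is induced by a smooth map $c:U\to X$, with $c|_{Y_0}$ homotopic to $g$.

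We first find a class coming from $X$ which has compact support in $U$. Cohomology groups with coefficients in $\ell^2\Gamma$ are modules over the von Neumann algebra of $\Gamma$. We use L\"uck's dimension function, which is defined for all modules and additive in exact sequences \cite[Chapter 6]{Lueck}. The manifold $U$ is the interior of the real oriented blow-up of $\overline{\Yy}$ along $Z$, whose boundary $\partial U$ maps to $Z$. Triangulate $Z$ compatibly with its strata and cover it by the open stars of the vertices. The inverse image in $\partial U$ of any nonempty intersection of these is homotopy equivalent to a torus, whose circle factors are loops around components of $Z$. The monodromy $\gamma$ along such a circle has infinite order. So $\gamma-1$ is injective on $\ell^2\Gamma$, and by additivity its cokernel has dimension zero. The cohomology of the circle thus has dimension zero. The same follows for the torus by the Leray spectral sequence, and for $\partial U$ by Mayer-Vietoris.

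Taking the $(n,0)$-component of the harmonic projection gives a surjection $H^n(X,\ell^2\Gamma)\to\Hh$. As $\dim_{\Gamma}\Hh>0$, it cannot vanish on the kernel of
$$
H^n(X,\ell^2\Gamma)\stackrel{c^{\ast}}{\longrightarrow}H^n(U,\ell^2\Gamma)\longrightarrow H^n(\partial U,\ell^2\Gamma).
$$
Choose a closed $\ell^2\Gamma$-valued form $a$ on $X$ whose class is in this kernel, and whose harmonic projection $a_h$ has $(n,0)$-component $s\neq 0$. Then $c^{\ast}a$ is cohomologous to a form $\alpha$ with compact support in $U$.

Choose a complete K\"ahler form $\omega'\geq\omega$ on $U$, and regard $\alpha$ as a closed $L^2$ form on $\wt{U}$. By the Kodaira decomposition it differs from an $L^2$ harmonic form $\alpha_h$ by an $L^2$ limit of forms $d\xi_j$ with $\xi_j$ compactly supported. On a complete K\"ahler manifold the components of an $L^2$ harmonic form by type are harmonic and closed. So the $(n,0)$-component $S$ of $\alpha_h$ is closed and holomorphic. It is square integrable for $\omega$ because
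$$
i^{n^2}S\wedge\overline{S}\wedge\omega^{m+1-n}\leq i^{n^2}S\wedge\overline{S}\wedge(\omega')^{m+1-n}.
$$

It remains to see that $u:=S|_{\wt{Y}_0}-g^{\ast}s$ vanishes. Put $\tau:=\overline{u}\wedge\omega^{m-n}$, a closed form on $\wt{Y}_0$ which is in $L^2$ with all its derivatives. Extend it over a small disk in $T$ by a smooth trivialization of $f$, and multiply by a $2$-form of integral one compactly supported in the disk. The result is a closed $L^2$ form on $\wt{U}$, so it pairs to zero with the $d\xi_j$ and with $\alpha-\alpha_h$. Integrals of closed forms over the fibers do not depend on the point of the disk. We obtain the first equality in
$$
\int_{\wt{Y}_0}\alpha_h\wedge\tau=\int_{\wt{Y}_0}\alpha\wedge\tau=\int_{\wt{Y}_0}g^{\ast}a\wedge\tau=\int_{\wt{Y}_0}g^{\ast}a_h\wedge\tau .
$$
The second holds because the classes agree. For the third, apply the heat flow to $a$: it preserves the class and converges to $a_h$ in every Sobolev norm. Only the $(n,0)$-components contribute to the two outer integrals. Hence $\int u\wedge\overline{u}\wedge\omega^{m-n}=0$, and $u=0$.
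\end{proof}

\section{The Monge-Amp\`ere equation on a covering}

Let $(W,\omega)$ be a compact K\"ahler manifold of dimension $n$, and $\wt{W}$ a $\Gamma$-covering with nonamenable monodromy group. By Brooks' theorem \cite{Brooks} there is a Poincar\'e inequality $\|v\|_2\leq C\|dv\|_2$ on $\wt{W}$. Summing local Sobolev inequalities then gives $\|v\|_{2q}\leq C\|dv\|_2$ for some $q>1$. Write $H^k$ for the $L^2$ Sobolev spaces of $\wt{W}$ and $H^{\infty}$ for their intersection. Functions in $H^{\infty}$ tend to zero at infinity with all their derivatives. Stokes' formula applies to integrable forms with integrable differential, and this justifies the integrations by parts below.

The following is a variant of Yau's theorem \cite{Yau}, along the lines of \cite{TianYau}. There is no condition on the integral of $h$.

\begin{lemma}
\label{yau}
For $0\leq h\in H^{\infty}$ there is a unique real $\psi\in H^{\infty}$ such that $\Omega:=\omega+dd^c\psi$ is a K\"ahler form with $\Omega^n=(1+h)\omega^n$. If the K\"ahler structure on $W$ and $h\in H^{\infty}$ depend smoothly on parameters, then so does $\psi\in H^{\infty}$.
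\end{lemma}
\begin{proof}
Use the continuity method for the functions $\epsilon h$, $0\leq\epsilon\leq 1$. For any solution $\Omega$ is uniformly equivalent to $\omega$, with bounded derivatives. It therefore satisfies a Poincar\'e inequality, and its Laplacian is an isomorphism $H^{k+2}\to H^k$. The implicit function theorem gives openness and smooth dependence. For uniqueness, the difference of two solutions satisfies a linear elliptic equation with no term of order zero, and vanishes at infinity.

For closedness we need a priori bounds. Write the equation as
\begin{equation}
\label{linear}
dd^c\psi\wedge\sum_{j=0}^{n-1}\Omega^j\wedge\omega^{n-1-j}=h\omega^n .
\end{equation}
Multiplying by $-|\psi|^{p-2}\psi$ with $p\geq 2$ and integrating by parts gives
$$
\big\|d|\psi|^{p/2}\big\|_2^2\leq Cp\,\|h\|_p\|\psi\|_p^{p-1}.
$$
For $p=2$, the Poincar\'e inequality bounds $\|\psi\|_2$. The norms $\|h\|_p$ are uniformly bounded, so the Sobolev inequality yields
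$$
\max(1,\|\psi\|_{qp})\leq(C'p)^{1/p}\max(1,\|\psi\|_p).
$$
Iteration bounds $\|\psi\|_{\infty}$. Yau's second order estimate applies the maximum principle to $\log\tr_{\omega}\Omega-C''\psi$. Here this function tends to $\log n$ at infinity, so either it is at most $\log n$ or it attains its maximum. The estimate therefore holds as in the compact case. The local Evans-Krylov and Schauder estimates bound all derivatives of $\psi$ uniformly. Now \eqref{linear} is a uniformly elliptic linear equation whose coefficients have bounded derivatives. Together with the bound for $\|\psi\|_2$, it bounds $\psi$ in each $H^k$.
\end{proof}

\begin{lemma}
\label{mass}
Suppose in addition that $h$ is integrable. Then $\tr_{\omega}\Omega\geq n$, and for any compact set $K$,
\begin{equation}
\label{massbound}
\int_K\Omega^{n-1}\wedge\omega\leq\int_K\omega^n+\int_{\wt{W}}h\omega^n .
\end{equation}
Furthermore the energy
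$$
e:=\int_{\wt{W}}\psi\cdot\Big(\frac{1}{n+1}\sum_{j=0}^n(\Omega^j\wedge\omega^{n-j}-\omega^n)-h\omega^n\Big)
$$
is nonnegative.
\end{lemma}
\begin{proof}
Put $\nu_j:=\Omega^j\wedge\omega^{n-j}-\omega^n$, so that $\nu_n=h\omega^n$. The product of the eigenvalues of $\Omega$ relative to $\omega$ is at least $1$. By the inequality of arithmetic and geometric means all the $\nu_j$ are nonnegative. For $j=1$ this is the first statement.

Expand $\nu_j=j\,dd^c\psi\wedge\omega^{n-1}+Q_j$. Each term of $Q_j$ contains $dd^c\psi$ at least twice, so $Q_j$ is integrable, with integral zero by Stokes' formula. Thus $\nu_j=\frac{j}{n}(\nu_n-Q_n)+Q_j$ is integrable, with integral $\frac{j}{n}\int h\omega^n$. For $j=n-1$ this gives \eqref{massbound}.

Finally,
$$
\int\psi(\nu_j-\nu_{j+1})=\int d\psi\wedge d^c\psi\wedge\Omega^j\wedge\omega^{n-1-j}\geq 0.
$$
So $\int\psi(\nu_j-\nu_n)\geq 0$ for each $j$, and $e$ is the average of these numbers.
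\end{proof}

\section{Variation of the energy}

We can now prove the analogue of Gromov's proportionality theorem.

\begin{theorem}
\label{rankone}
Let $f:\Ww\to T$ be a family of relative dimension $n$ over a smooth quasiprojective curve, with a K\"ahler form $\omega$ on $\Ww$. Let $\wt{\Ww}$ be a $\Gamma$-covering whose monodromy group on the fibers is nonamenable. Suppose that for almost all $t$, some big rational class on $W_t$ has linear growth on $\wt{W}_t$.

Let $S_1$ and $S_2$ be closed holomorphic $n$-forms on $\wt{\Ww}$, square integrable for $\omega$. Then $S_2$ is a multiple of $S_1$ at every point where the restriction of $S_1$ to the fiber is nonzero.
\end{theorem}

Put
$$
\Theta:=i^{n^2}(S_1\wedge\overline{S}_1+S_2\wedge\overline{S}_2).
$$
This is a closed positive $(n,n)$-form with $\int_{\wt{\Ww}}\Theta\wedge\omega<\infty$. By the Cauchy estimates all of its derivatives are bounded and integrable over compact subsets of $T$. A form whose derivatives are all integrable over compact subsets of $T$ can be summed over $\Gamma$, to give a smooth form on $\Ww$. For such forms the fiber integral $f_{\ast}$ is therefore smooth and commutes with $d$ and $d^c$. In particular
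$$
M:=\int_{\wt{W}_t}\Theta
$$
does not depend on $t$.

Fix a positive integer $N$. Lemma \ref{yau}, applied in local smooth trivializations of $f$, gives a smooth function $\psi$ on $\wt{\Ww}$ such that $\Omega:=\omega+dd^c\psi$ is positive on the fibers and satisfies
\begin{equation}
\label{fiberwise}
\Omega^n=\omega^n+N\Theta\quad\mbox{on each }\wt{W}_t.
\end{equation}
All derivatives of $\psi$ are bounded and square integrable over compact subsets of $T$. From now on $\Omega$ is regarded as a form on the total space. If $t$ is a local coordinate and $\lambda:=i\,dt\wedge d\overline{t}$, there is a unique decomposition
$$
\Omega=\Omega^0+b\lambda
$$
with $b$ a real function and $\Omega^0$ semipositive of rank $n$. The form $\Omega^0$ is independent of the coordinate, and agrees with $\Omega$ on the fibers. The point of the next estimate is that the right side does not depend on $N$.

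\begin{proposition}
\label{estimate}
We have
$$
\int_{\wt{\Ww}}\Omega^0\wedge\Theta\leq\int_{\wt{\Ww}}\omega\wedge\Theta .
$$
\end{proposition}
\begin{proof}
The energy of Lemma \ref{mass} is a smooth nonnegative function $e=f_{\ast}(\psi\Xi)$ on $T$, where
$$
\Xi:=\frac{1}{n+1}\sum_{j=0}^n(\Omega^j\wedge\omega^{n-j}-\omega^n)-N\Theta .
$$
The form $\Xi$ is closed of type $(n,n)$ on the total space, and all derivatives of $\psi\Xi$ are integrable over compact subsets of $T$. Hence $dd^ce=f_{\ast}((\Omega-\omega)\wedge\Xi)$, and
$$
(\Omega-\omega)\wedge\Xi=\frac{\Omega^{n+1}-\omega^{n+1}}{n+1}-(\Omega-\omega)\wedge(\omega^n+N\Theta).
$$
As $(\Omega^0)^{n+1}=0$, equation \eqref{fiberwise} gives
$$
\frac{\Omega^{n+1}}{n+1}=b\lambda\wedge\Omega^n=b\lambda\wedge(\omega^n+N\Theta).
$$
So the terms containing $b$ cancel, leaving
$$
(\Omega-\omega)\wedge\Xi=\Big(\frac{n}{n+1}\omega^{n+1}-\Omega^0\wedge\omega^n\Big)+N(\omega-\Omega^0)\wedge\Theta .
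$$
The expression in parentheses equals $(n-\tr_{\omega}\Omega^0)\,\omega^{n+1}/(n+1)$. Since $\Omega^0$ is semipositive, its trace is at least the trace of its restriction to the fiber, which is at least $n$ by Lemma \ref{mass}. That expression is therefore nonpositive, and
$$
dd^ce\leq N\big(f_{\ast}(\omega\wedge\Theta)-f_{\ast}(\Omega^0\wedge\Theta)\big).
$$

If $T$ is compact, integrate. Otherwise choose a coordinate $z$ at each puncture. Let $T_r$ be the complement of the disks $\log|z|<-r$, and let $\mu(r)$ be the sum of the mean values of $e$ on the boundary circles. By Stokes' formula, $\mu'(r)$ is a fixed positive multiple of $\int_{T_r}dd^ce$. If the proposition were false, $\mu'(r)$ would be less than a negative constant for all large $r$. This is impossible since $\mu\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
Write $\Omega_N$ for the form constructed with the integer $N$. In local coordinates $(t,z_1,\ldots,z_n)$, write $S_j$ as the contraction of $dt\wedge dz$ with a holomorphic vector field $V_j$. Its restriction to the fiber is $s_j\,dz$, where $s_j=dt(V_j)$. The vector field
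$$
V:=s_2V_1-s_1V_2
$$
is tangent to the fibers. If the theorem is false, there is an open set on which both $s_1$ and $V$ are nowhere zero.

Up to a fixed volume form, $\Omega_N^0\wedge\Theta$ is the sum of the squared lengths of $V_1$ and $V_2$ with respect to $\Omega^0_N$. By Cauchy-Schwarz,
$$
|V|^2_{\Omega_N}\leq(|s_1|^2+|s_2|^2)\big(|V_1|^2_{\Omega_N^0}+|V_2|^2_{\Omega^0_N}\big).
$$
By Proposition \ref{estimate} and Fatou's lemma, for almost every $t$ the values at $t$ of $f_{\ast}(\Omega_N^0\wedge\Theta)$ are bounded along a subsequence. Choose such a $t$ for which the fiber meets our open set and Lemma \ref{nocurrents} applies, with divisor $E$. Choose a closed ball $B\subset\wt{W}_t$, contained in the open set and disjoint from $\wt{E}$. For the rest of the proof we work on this fiber and along this subsequence.

Let $\epsilon_N$ be the smallest eigenvalue of $\Omega_N$ relative to $\omega$. The bound for $V$ shows that
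$$
\int_B\epsilon_N\,\omega^n\leq C.
$$
On the other hand $\Omega_N^n\geq\delta N\omega^n$ on $B$ for some $\delta>0$, since $s_1\neq 0$ there. The product of the other $n-1$ eigenvalues is thus at least $\delta N/\epsilon_N$. Using Cauchy-Schwarz again,
\begin{equation}
\label{lower}
\int_B\Omega_N^{n-1}\wedge\omega\;\geq\;\frac{\delta N}{n}\int_B\frac{\omega^n}{\epsilon_N}\;\geq\;\frac{\delta N}{nC}\Big(\int_B\omega^n\Big)^2.
\end{equation}

Consider the closed positive forms $R_N:=\Omega_N^{n-1}/N$. By \eqref{massbound}, their mass on any compact set $K$ is at most $M+N^{-1}\int_K\omega^n$. A subsequence converges weakly to a closed positive current $R$ of bidimension $(1,1)$ on $\wt{W}_t$, of total mass at most $M$. By \eqref{lower} it has positive mass on $B$. This contradicts Lemma \ref{nocurrents}.
\end{proof}

\section{Extension of morphisms}

\begin{theorem}
\label{main}
Suppose $X$ satisfies Condition \ref{cond}. Let $f:\Yy\to T$ be a family over a connected smooth quasiprojective curve, and $g:Y_0\to X$ a surjective morphism from one of its fibers. Suppose $\rho:\pi_1(\Yy)\to\pi_1(X)$ is a homomorphism extending $g_{\ast}$. Then $g$ extends to a morphism $G:\Yy\to X$ which induces $\rho$.
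\end{theorem}
\begin{proof}
Use the notations of Section \ref{sec-forms}, and let $S$ and $s$ be given by Proposition \ref{forms}. We first show that $S$ has rank one in the sense of Section \ref{sec-canonical}, by cutting down the fibers to dimension $n$.

The class $\kappa:=c^{\ast}[A]$ has linear growth on the covering of any compact submanifold of $\Yy$. Its restriction to $Y_0$ is the nef class $g^{\ast}[A]$. By Deligne's theorem of the fixed part \cite[\S 4.1]{Deligne}, there is a $\qq$-divisor on $\overline{\Yy}$ whose class agrees with $\kappa$ on all the fibers. Since ampleness is a Zariski open condition, $\kappa|_{Y_t}$ is nef for $t$ outside a countable set. Moreover $\int_{Y_t}\kappa^n\omega^{m-n}>0$, as may be calculated on $Y_0$.

Let $\Ww\subset\Yy$ be a general linear section of dimension $n+1$. After removing finitely many fibers it is a family of relative dimension $n$, and $\kappa$ is nef and big on almost all of the $W_t$. The image of $g_{\ast}$ has finite index in $\Gamma$ because $g$ is surjective, and $\pi_1(W_t)\to\pi_1(Y_t)$ is surjective by the Lefschetz theorem. So the monodromy group on $W_t$ is nonamenable, by Corollary \ref{l2forms}. By Crofton's formula, $S$ is square integrable on $\wt{\Ww}$ for almost every choice of the section.

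For these sections Theorem \ref{rankone} applies to $S$ and any translate $\gamma^{\ast}S$. The points where $S$ has nonzero restriction to the fiber are dense in $\wt{\Yy}$, since $g^{\ast}s$ is nonzero on every component of $\wt{Y}_0$. By continuity we conclude that, at any point of $\wt{\Yy}$, the restrictions of $S$ and $\gamma^{\ast}S$ to any $(n+1)$-dimensional tangent subspace are linearly dependent. At a point where $S\neq 0$, view $\gamma^{\ast}S/S$ as a rational function on the Grassmannian of $n$-planes. It is constant along the lines of the Grassmannian, because the planes of such a line lie in a common $(n+1)$-plane. So it is constant. This proves that $S$ has rank one.

We obtain $\Phi_S:\wh{\Yy}\to P$. Its local coordinates are ratios $\phi=\gamma^{\ast}S/S$. Both forms are closed, so $d\phi\wedge S=0$. The covectors whose wedge product with a given nonzero $n$-form vanishes make up a space of dimension at most $n$. Hence the differential of $\Phi_S$ has rank at most $n$.

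On a dense open subset of $Y_0$ we have $\Phi_S=\Phi_s\circ g$. Choose a general point $y_0\in Y_0$, so that $g$ is a submersion there and $g(y_0)$ lies in the set $X^{\circ}$ of Proposition \ref{injective}. Then $\Phi_S$ and its restriction to $Y_0$ both have rank exactly $n$ near $y_0$. By the constant rank theorem, every nearby level set of $\Phi_S$ meets $Y_0$. It follows that the analytic set
$$
\{(y,x)\in\wh{\Yy}\times\wh{X}\;:\;\Phi_S(y)=\Phi_s(x)\}
$$
is, over a neighborhood of $y_0$, the graph of a holomorphic map extending $g$. The irreducible component containing this graph is proper over $\wh{\Yy}$, so it is surjective and of degree one. It defines a meromorphic map $G$ from $\Yy$ to $X$, which is holomorphic since $X$ has no rational curves. By the identity theorem $G|_{Y_0}=g$. The coverings on both sides are pulled back from $P$, so $G$ induces $\rho$.

Finally $X$ is of general type by Corollary \ref{ample}, and $G$ is surjective. By the theorem of Kobayashi and Ochiai \cite{KO} it extends meromorphically to $\overline{\Yy}$, so it is algebraic.
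\end{proof}

\begin{remark}
Part (2) of Condition \ref{cond} cannot simply be omitted. Let $X$ be an elliptic curve and $\Yy=X\times T$, where $T$ is a projective curve of positive genus with no nonconstant map to $X$. Then no $\rho$ which is nontrivial on $\pi_1(T)$ is induced by a morphism.
\end{remark}

\begin{corollary}
\label{lefschetz}
Suppose $X$ satisfies Condition \ref{cond}. Let $Y$ be a smooth hyperplane section of a smooth projective variety $V$ of dimension at least $3$. Then every surjective morphism $Y\to X$ extends to a morphism $V\to X$.
\end{corollary}
\begin{proof}
Let $\Yy$ be the family of smooth members of a general pencil containing $Y$. The Lefschetz theorem gives a homomorphism $\pi_1(\Yy)\to\pi_1(V)\cong\pi_1(Y)\to\Gamma$. Theorem \ref{main} then gives a rational map from $V$ to $X$ extending the given one, and it is a morphism because $X$ has no rational curves.
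\end{proof}

\section{Moduli and rigidity}

A family over $T$ having $X$ as a fiber determines an outer monodromy representation $\pi_1(T)\to\Out(\Gamma)$.

\begin{theorem}
\label{isotrivial}
Let $f:\Xx\to T$ be a family over a connected quasiprojective variety, one of whose fibers $X$ satisfies Condition \ref{cond}. If the outer monodromy has finite image, then all the fibers are isomorphic to $X$. If $T$ is a smooth curve and the outer monodromy is trivial, then $\Xx\cong X\times T$ over $T$.
\end{theorem}
\begin{proof}
Any two points of $T$ are joined by a chain of curves. Passing to finite etale coverings of their normalizations, and proceeding along the chain, reduces the first statement to the second.

The kernel of $\Gamma\to\pi_1(\Xx)$ is the image of $\pi_2(T)$, which is central. By Corollary \ref{l2forms} it is trivial, so $\Gamma$ is a normal subgroup of $\pi_1(\Xx)$. By hypothesis, conjugation takes values in the group of inner automorphisms of $\Gamma$, which is $\Gamma$ itself. This defines a retraction $\rho:\pi_1(\Xx)\to\Gamma$.

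Apply Theorem \ref{main} to the identity of $X$, obtaining $G:\Xx\to X$. Each restriction $X_t\to X$ is an isomorphism on fundamental groups between aspherical manifolds, hence a homotopy equivalence. It has degree one, so it is birational. Its inverse is a morphism because $X_t$ has no rational curves. Therefore $(G,f)$ is an isomorphism.
\end{proof}

By Corollary \ref{ample}, $X$ defines a point of the Deligne-Mumford stack of canonically polarized manifolds \cite{Viehweg}. Let $\Mm$ be the connected component containing it.

\begin{corollary}
\label{large}
Suppose $X$ is an aspherical projective manifold with $\chi(\Oo_X)\neq 0$, and $\Gamma=\pi_1(X)$ is linearly combable. If $T$ is a connected quasiprojective variety and $T\to\Mm$ induces a nonconstant map to the coarse moduli space, then the image of
$$
\pi_1(T)\to\pi_1(\Mm)\to\Out(\Gamma)
$$
is infinite. In particular $\Mm$ has large fundamental group in the sense of \cite{Kollar}.
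\end{corollary}
\begin{proof}
All the manifolds parametrized by $\Mm$ have the same homotopy type and the same $\chi(\Oo)$. They satisfy Condition \ref{cond} by Lemma \ref{combable}, so Theorem \ref{isotrivial} applies.
\end{proof}

\begin{corollary}
\label{rigid}
Suppose $X$ satisfies Condition \ref{cond} and $\Out(\Gamma)$ is finite. Then every small deformation of $X$ is isomorphic to $X$, and $X$ can be defined over a number field.
\end{corollary}
\begin{proof}
For $k$ large, consider the locally closed subscheme of the Hilbert scheme parametrizing $k$-canonically embedded manifolds with the Hilbert polynomial of $X$. It is quasiprojective and defined over $\qq$. Every small deformation of $X$ occurs in the connected component containing $X$. By Theorem \ref{isotrivial}, all the manifolds in this component are isomorphic. The component has a point over $\overline{\qq}$, which gives the required model.
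\end{proof}

This does not assert that $H^1(X,T_X)=0$, since the Kuranishi space could be a nonreduced point.

The growth condition was used only through Lemma \ref{nocurrents}, and the Euler characteristic only through Corollary \ref{l2forms}.

\begin{question}
Does finite outer monodromy imply isotriviality for all families of aspherical projective manifolds over quasiprojective bases?
\end{question}

\begin{question}
Suppose $X$ satisfies Condition \ref{cond} and $\Out(\Gamma)$ is finite. Are there only finitely many projective manifolds homotopy equivalent to $X$? When are $X$ and its complex conjugate the only ones?
\end{question}

\end{document}
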